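\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Norm}{Norm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\title[Concentric groups are half-arc-transitive stabilizers]{A short proof that every concentric group is the vertex stabilizer of a $4$-valent half-arc-transitive graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xia, Zhang and Zhou proved that every tightly concentric group is the vertex stabilizer of a connected $4$-valent half-arc-transitive graph, and J.-X.~Zhou extended this to all nontrivial concentric groups. Both proofs rely on the O'Nan--Scott theorem and the classification of finite simple groups. We give a short, uniform proof of the general statement. It uses only the tree of an HNN extension, coverings of graphs, and elementary algebra. The main point is that a graph can be recovered from the short cycles and the flows of a suitable finite cover.
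\end{abstract}

\maketitle

\section{Introduction}

A group of automorphisms of a graph is \emph{half-arc-transitive} if it is transitive on vertices and on edges but not on arcs. A graph is half-arc-transitive if its full automorphism group is. A group $H=\langle a_1,\dots,a_m\rangle$ generated by $m\ge1$ involutions is \emph{concentric} if
\[
|\langle a_i,\dots,a_j\rangle|=2^{j-i+1}\qquad(1\le i\le j\le m)
\]
and there is an isomorphism $\varphi\colon\langle a_1,\dots,a_{m-1}\rangle\to\langle a_2,\dots,a_m\rangle$ with $a_i^\varphi=a_{i+1}$.

\begin{theorem}\label{thm:main}
For every concentric group $H$ there are infinitely many finite connected simple $4$-valent half-arc-transitive graphs $\Gamma$ such that the vertex stabilizers in $\Aut(\Gamma)$ are isomorphic to $H$.
\end{theorem}

\emph{Tightly concentric} groups are, by definition, concentric groups with further conditions on their commutators \cite[Definition~1.4]{XZZ}. So Theorem~\ref{thm:main} contains the main theorem of Xia, Zhang and Zhou \cite[Theorem~1.5]{XZZ}, that every tightly concentric group is such a stabilizer. We never need those further conditions.

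\subsection*{Previous results}
Maru\v{s}i\v{c} and Nedela \cite{MN} proved that the vertex stabilizer of a finite connected $4$-valent half-arc-transitive graph is concentric. The converse was proved for elementary abelian groups by Maru\v{s}i\v{c} \cite{M}, for four small nonabelian groups in \cite{CM,CPS,S}, and for $D_8^2\times C_2^k$ by Xia \cite{X}. Spiga and Xia \cite{SX} proved it for $D_8\times C_2^k$ and, partly by computer, for all concentric groups of order at most $2^8$. Xia, Zhang and Zhou \cite{XZZ} treated tightly concentric groups. They show by a long calculation and the O'Nan--Scott theorem that a certain permutation group is alternating, and then apply a covering theorem from \cite{SX}.

The strongest result, with the simplest earlier proof known to me, is due to J.-X.~Zhou \cite{Z}, who proved the converse for all concentric groups. His proof uses
\begin{itemize}
\item the lifting theorem of Poto\v{c}nik and Spiga \cite{PS}, which rests on work of Bryant and Kov\'acs on Lie representations;
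\item Gardiner's bound for $2$-arc-transitive $4$-valent graphs;
\item a structure theorem for solvable half-arc-transitive groups;
\item a case analysis of the primitive groups of degree $2^n$, whose list depends on the classification of finite simple groups;
\item the results above when $H$ is abelian or $|H|\le2^8$.
\end{itemize}

\subsection*{What is new}
Theorem~\ref{thm:main} is thus known, and the contribution here is its proof. The proof uses none of the five ingredients just listed, no structure theory of concentric groups, and no case distinctions. It is contained in Section~\ref{sec:proof}, and it quotes only the textbook facts stated in Section~\ref{sec:facts}. The key step is Lemma~\ref{lem:project}, an elementary way to force every automorphism of a cover to project to the base graph. This is the step for which \cite{SX} and \cite{Z} use the classification.

Section~\ref{sec:PS} is not needed for Theorem~\ref{thm:main}. It shows that the same argument proves a conjecture of Poto\v{c}nik and Spiga for all graphs of cycle rank at least~$2$.

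\subsection*{Sources of ideas}
The plan of finding a cover along which only a prescribed group lifts and all automorphisms project comes from \cite{PS}, as does its formulation by normalizers. Lemma~\ref{lem:lift} is a weak form of the lifting theorem of \cite{PS}, for which we give a direct proof. Lemma~\ref{lem:tree} is essentially known \cite{MN}, and the permutation in its proof is a classical device, also used in \cite{S,SX,XZZ}. Flows are used to study abelian covers in the theory of crystal lattices \cite{KS}; see \cite{CCS} for recent related work on maximal abelian covers. Recovering an infinite cover from the short cycles of a finite graph is a familiar idea in geometric group theory; see for instance \cite{dlST}.

\section{Notation and standard facts}\label{sec:facts}

Groups act on the right, $x^g=g^{-1}xg$, and $F'$ is the commutator subgroup of $F$. Let $T$ be the $4$-valent tree. For $X\le\Aut(T)$, let $\Norm(X)$ be the normalizer of $X$ in $\Aut(T)$. If $\psi$ is a homomorphism defined on $X$ and $\alpha\in\Norm(X)$, put $\psi^\alpha(x)=\psi(\alpha x\alpha^{-1})$. Then $\ker(\psi^\alpha)=(\ker\psi)^\alpha$.

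\subsection*{HNN extensions}
See \cite[\S I.1.4 and \S I.5]{Serre} for the following fact.
\begin{itemize}
\item[(F1)] Let $\varphi\colon K\to K^\varphi$ be an isomorphism between subgroups of $H$. The group $\langle H,t\mid k^t=k^\varphi\ (k\in K)\rangle$ contains $H$ and acts on a tree of valency $|H:K|+|H:K^\varphi|$. The action is transitive on vertices and on edges and preserves an orientation of the edges. Moreover $H$ is a vertex stabilizer and $K$ is an edge stabilizer.
\end{itemize}

\subsection*{Coverings}
Call $F\le\Aut(T)$ a \emph{free lattice} if it acts freely on the vertices and on the edges, with finitely many orbits. Then $T/F$ is a finite connected multigraph, and $T\to T/F$ is its universal covering, with deck group $F$. Each edge of a multigraph, even a loop, consists of two opposite arcs $e$ and $\bar e$, and automorphisms act on vertices and arcs.

A \emph{flow} is a function $w$ from arcs to $\Q$ such that $w(\bar e)=-w(e)$ and the values on the arcs leaving each vertex sum to $0$. For $f\in F$ and a vertex $v$ of $T$, the path from $v$ to $v^f$ projects to a closed walk in $T/F$. Let $[f](e)$ be the number of times this walk uses $e$, minus the number of times it uses $\bar e$. For the next two facts see \cite[\S1.3, \S1.A and Theorem~2A.1]{Hatcher}.
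\begin{itemize}
\item[(F2)] $\Aut(T/F)=\Norm(F)/F$. In particular, this group is finite.
\item[(F3)] $F$ is free of rank $r=|E(T/F)|-|V(T/F)|+1$. The function $[f]$ does not depend on $v$, and $f\mapsto[f]$ induces an isomorphism from $F/F'\cong\Z^r$ onto the group $H_1(T/F;\Z)$ of integer-valued flows on $T/F$.
\end{itemize}

\subsection*{Periods}
The group $\Aut(T)$ acts on the flows on $T$ by $w^\alpha(e^\alpha)=w(e)$. Let $W(F)$ be the space of $F$-invariant flows on $T$. We identify it with the space of flows on $T/F$, so it has dimension $r$. For $w\in W(F)$ and $f\in F$, let $\widehat w(f)$ be the sum of $w$ along the path from $v$ to $v^f$. Then
\[
\widehat w(f)=\tfrac12\sum_{e}w(e)\,[f](e),
\]
where $e$ runs over the arcs of $T/F$. The right side is a positive definite inner product of $w$ and $[f]$. So (F3) gives:
\begin{itemize}
\item[(F4)] The map $w\mapsto\widehat w$ is an isomorphism $W(F)\to\Hom(F,\Q)$. Since it does not depend on $v$, it commutes with the action of $\Norm(F)$.
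\end{itemize}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix a concentric group $H$. We first realize $H$ as a vertex stabilizer in a half-arc-transitive group $G\le\Aut(T)$. By (F2), the task is then to find a free lattice $N$ with $\Norm(N)=G$.

\begin{lemma}\label{lem:tree}
There is a half-arc-transitive group $G\le\Aut(T)$ that has $H$ as a vertex stabilizer and a free lattice $F$ as a normal subgroup of finite index.
\end{lemma}

\begin{proof}
Put $H_j=\langle a_1,\dots,a_j\rangle$, with $H_0=1$, and put $K=H_{m-1}$. Both $K$ and $K^\varphi$ have index $2$ in $H$. By (F1), the group $G=\langle H,t\mid k^t=k^\varphi\ (k\in K)\rangle$ acts half-arc-transitively on $T$ with vertex stabilizer $H$.

Let $C\le K$ be the kernel of this action, and let $j\le m-1$ be least with $C\le H_j$. Suppose that $j\ge1$. The groups $H_j$ and $H_j^t$ have order $2^j$, and they are distinct because they generate $H_{j+1}$. Both contain the group $H_{j-1}^t$ of order $2^{j-1}$, which is therefore their intersection. Hence $C^t=C\le H_{j-1}^t$, contrary to the choice of $j$. So $C=1$.

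Define $x\in\Sym(H)$ by $k\mapsto k^\varphi$ and $a_mk\mapsto a_1k^\varphi$ for $k\in K$. Then $(hk)^x=h^xk^\varphi$ for all $h\in H$ and $k\in K$. So the right regular representation of $H$ extends to a homomorphism $G\to\Sym(H)$ with $t\mapsto x$. Its kernel $F$ has finite index and meets every conjugate of $H$ trivially. Since $G$ reverses no edge, $F$ is a free lattice.
\end{proof}

Fix $G$ and $F$. If $T/F$ has $n$ vertices, then it has $2n$ edges, so $F$ has rank $r=n+1\ge2$. The next lemma says that the flows determine $F$.

\begin{lemma}\label{lem:flows}
The pointwise stabilizer of $W(F)$ in $\Aut(T)$ is $F$.
\end{lemma}

\begin{proof}
Each arc $e$ of $T/F$ gives a linear functional $e^*\colon w\mapsto w(e)$ on $W(F)$, and $\bar e^{\,*}=-e^*$. These functionals span the dual space. As $G$ is transitive on edges, they are all nonzero, and every line of the form $\Q e^*$ arises from the same number $k$ of edges. These $2n/k$ lines span a space of dimension $n+1$, so $k=1$. Thus distinct arcs of $T/F$ give distinct functionals.

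It follows that an automorphism of $T$ fixing $W(F)$ pointwise maps each arc of $T$ to an arc with the same image in $T/F$. So it is a deck transformation, that is, an element of $F$. Conversely, $F$ fixes $W(F)$ pointwise by definition.
\end{proof}

Next we find a cover of $T/F$ along which only $G/F$ lifts.

\begin{lemma}\label{lem:lift}
There is a normal subgroup $L$ of finite index in $F$ with $\Norm(F)\cap\Norm(L)=G$.
\end{lemma}

\begin{proof}
Put $A=\Norm(F)$. By Lemma~\ref{lem:flows} and (F4), the finite group $A/F$ acts faithfully on $\Hom(F,\Q)$. A rational vector space is not a finite union of proper subspaces, so some nonzero $\theta\in\Hom(F,\Q)$ has trivial stabilizer in $A/F$. After scaling, $\theta$ takes integer values. For an odd prime $q$, define $\chi\colon F\to\FF_q^\times$ by $\chi(f)=2^{\theta(f)}$. Finitely many inequalities $2^i\ne2^j$ remain true modulo every large prime. So we can choose $q$ such that $\chi\ne1$ and
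\begin{equation}\label{eq:distinct}
\chi^\alpha\ne\chi^\beta\quad\text{whenever $\alpha,\beta\in A$ and $F\alpha\ne F\beta$.}
\end{equation}

Take a free basis $s_1,\dots,s_r$ of $F$, ordered so that $\chi(s_1)\ne1$. Define a homomorphism $\rho$ from $F$ to the group of affine permutations of $\FF_q$ by
\[
\rho(s_1)\colon z\mapsto\chi(s_1)z,\qquad \rho(s_i)\colon z\mapsto\chi(s_i)z+1\quad(2\le i\le r).
\]
The linear part of $\rho(f)$ is $\chi(f)$. So for $c\in F'$ the map $\rho(c)$ is a translation $z\mapsto z+\tau(c)$, and this defines $\tau\in\Hom(F',\FF_q)$. We have $\tau\ne0$, because $\rho(s_1)$ and $\rho(s_2)$ do not commute. Also $\tau(c^f)=\chi(f)\tau(c)$ for $f\in F$, and hence
\[
\tau^\alpha(c^f)=\chi^\alpha(f)\,\tau^\alpha(c)\qquad(\alpha\in A,\ c\in F',\ f\in F).
\]
Thus $\tau^\alpha$ is a common eigenvector for conjugation by the elements of $F$, with character $\chi^\alpha$. By \eqref{eq:distinct}, the $\tau^\alpha$ are linearly independent when the $\alpha$ lie in distinct cosets of $F$.

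Let $g_1,\dots,g_d$ be a transversal for $F$ in $G$, and put $L=\bigcap_i(\ker\rho)^{g_i}$. Then $L$ has finite index in $F$ and is normal in $G$. Conversely, suppose that $\alpha\in A$ normalizes $L$. Then $L\le(\ker\rho)^\alpha$, so $\tau^\alpha$ vanishes on $L\cap F'=\bigcap_i\ker(\tau^{g_i})$. Hence $\tau^\alpha$ factors through $(\tau^{g_1},\dots,\tau^{g_d})\colon F'\to\FF_q^d$, and so is a linear combination of the $\tau^{g_i}$. By linear independence, $\alpha\in Fg_i\subseteq G$ for some $i$.
\end{proof}

Finally we pass to a further cover, all of whose automorphisms project to both $T/F$ and $T/L$. Write $F^p$ for the subgroup of $F$ generated by the $p$th powers.

\begin{lemma}\label{lem:project}
Let $L$ be a normal subgroup of finite index in $F$. For every sufficiently large prime $p$, the free lattice $N=L\cap F'F^p$ satisfies
\[
\Norm(N)=\Norm(F)\cap\Norm(L),
\]
and the graph $T/N$ is simple.
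\end{lemma}

\begin{proof}
For $g\in\Aut(T)$, let $\ell(g)$ be the least distance between a vertex and its image under $g$. This is invariant under conjugation in $\Aut(T)$.

Put $R=L\cap F'$, so that $L'\le R\le L$. As $L$ is finitely generated, $L'$ is the normal closure in $L$ of finitely many commutators, and the abelian group $R/L'\le L/L'$ is finitely generated. So $R$ is generated by the $L$-conjugates of a finite set $S$. Let $p$ be any odd prime larger than $|F:L|$ and larger than $\ell(s)$ for all $s\in S$. Note that $R=N\cap F'$. We recover $R$, $F$ and $L$ from $N$ in turn.

\smallskip
\emph{Step 1: $R$ is generated by $\{f\in N:\ell(f)<p\}$.}
This set contains the $L$-conjugates of the elements of $S$. Conversely, let $f\in N$ with $\ell(f)<p$. The values of $[f]$ are divisible by $p$, because $f\in F'F^p$. They have absolute value less than $p$, because $[f]$ comes from a walk of length $\ell(f)$. Hence $[f]=0$, and $f\in N\cap F'=R$ by (F3).

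\smallskip
\emph{Step 2: $W(F)=\{w\in W(N):\widehat w(R)=0\}$.}
The left side is contained in the right side, since $R\le F'$. By (F4) applied to $N$, the right side is isomorphic to $\Hom(N/R,\Q)$. Now $N/R$ embeds with finite index in $F/F'\cong\Z^r$, so both sides have dimension $r$.

\smallskip
\emph{Step 3: $L/N$ is the unique Sylow $p$-subgroup of $F/N$.}
Indeed, it is normal in $F/N$, it embeds in the $p$-group $F/F'F^p$, and its index $|F:L|$ is less than $p$.

\smallskip
Now let $\alpha\in\Norm(N)$. By Step~1, $\alpha$ normalizes $R$. By Step~2 and (F4), it therefore preserves $W(F)$. So it normalizes the pointwise stabilizer of $W(F)$, which is $F$ by Lemma~\ref{lem:flows}. By Step~3, it then normalizes $L$. Thus $\Norm(N)\le\Norm(F)\cap\Norm(L)$. The reverse inclusion holds because $F'F^p$ is characteristic in $F$.

A loop or a pair of parallel edges in $T/N$ would lift to a path of length $1$ or $2$ in $T$ from some vertex $v$ to $v^f$, with $f\in N$. The image of this path in $T/F$ does not backtrack, so $[f]\ne0$. But $\ell(f)\le2<p$, so $[f]=0$ by Step~1. Hence $T/N$ is simple.
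\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L$ from Lemma~\ref{lem:lift} and $N$ from Lemma~\ref{lem:project}. Then $\Norm(N)=G$. So $\Gamma=T/N$ is a finite connected simple $4$-valent graph, and $\Aut(\Gamma)=G/N$ by (F2). The orbits of $G/N$ on the vertices, edges and arcs of $\Gamma$ correspond bijectively to those of $G$ on $T$. Hence $\Gamma$ is half-arc-transitive. Its vertex stabilizer is $HN/N\cong H$. The number of vertices of $\Gamma$ is $n|F:N|\ge p^r$, so varying $p$ gives infinitely many graphs.
\end{proof}

\section{A by-product}\label{sec:PS}

Poto\v{c}nik and Spiga \cite{PS} conjectured the following statement, without the condition on the cycle rank $|E|-|V|+1$. They proved it for certain arc-transitive groups, including the $2$-arc-transitive ones. Some condition on the rank is needed: the reflection of a triangle with one pendant edge acts nontrivially on homology, but it lifts along every connected cover.

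\begin{theorem}
Let $\Delta$ be a finite connected multigraph of cycle rank $r\ge2$ such that $\Aut(\Delta)$ acts faithfully on $H_1(\Delta;\Z)$. For every $X\le\Aut(\Delta)$, there is a finite connected regular cover of $\Delta$ whose full automorphism group is the lift of $X$.
\end{theorem}

\begin{proof}
Now let $T$ be the universal cover of $\Delta$, let $F$ be the deck group, and let $G/F=X$. Facts (F2)--(F4) still hold. It suffices to prove Lemmas~\ref{lem:lift} and~\ref{lem:project} in this setting, for then $T/N$ is the required cover. Their proofs carry over except for the two uses of Lemma~\ref{lem:flows}. The first use is replaced by the faithfulness hypothesis. For the second, it is enough to show that the kernel $C$ of the action of $\Norm(N)$ on $W(F)$ equals $F$.

The group $C$ contains $F$ with finite index. Subdivide each edge of $T$ once, and let $E$ be the normal subgroup of $C$ generated by the vertex stabilizers in the subdivided tree. These stabilizers are finite, and $C/E$ is free of some finite rank $r'$ \cite[\S I.5.4]{Serre}. Each $w\in W(F)$ is $C$-invariant, so summing $w$ along the path in $T$ from $v$ to $v^c$, for $c\in C$, extends $\widehat w$ to a homomorphism $C\to\Q$. This homomorphism kills $E$. Hence $r'\ge r$ by (F4).

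The image of $F$ in $C/E$ has some finite index $i$. By Schreier's formula it has rank $1+i(r'-1)$, and this is at most $r$. As $r\ge2$, we get $i=1$ and $r'=r$. A surjection between free groups of the same finite rank is injective. So $C=EF$ and $E\cap F=1$, and in particular $E$ is finite.

The fixed points of $E$ therefore form a nonempty $F$-invariant subtree $T_0$ of the subdivided tree. For a vertex $v$ of $T_0$, let $B_v$ be the set of vertices whose nearest vertex in $T_0$ is $v$. The group $E$ preserves each $B_v$, and $F$ permutes these sets freely. Suppose that some $u\in E$ moves a vertex of some $B_v$. Let $\beta$ act as $u^f$ on $B_v^f$ for each $f\in F$, and trivially elsewhere. Then $\beta$ is a nontrivial automorphism of $T$ that commutes with $F$. It fixes $T_0$ pointwise, so $\beta\notin F$. Thus $\beta$ induces a nontrivial automorphism of $\Delta$ that acts trivially on $F/F'\cong H_1(\Delta;\Z)$, a contradiction. Hence $E=1$ and $C=F$.
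\end{proof}

\end{document}
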